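\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\Q}{\mathrm{Q}}
\newcommand{\ssm}{\smallsetminus}
\newcommand{\sd}{\mathbin{\triangle}}
\DeclareMathOperator{\ex}{ex}

\title{A primal characterization of multipseudotriangulations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $k$-pseudotriangulations of a planar point set generalize both pointed pseudotriangulations and $k$-triangulations of a convex polygon. Pilaud and Pocchiola defined them through the dual pseudoline arrangement and asked for a characterization as geometric graphs. We give one for every $k$ and every point set in general position. They are the maximal graphs in which every set of edges has size at most $k$ plus its total winding around the points. We deduce that, for every $k\geq2$, there are minimal obstructions of unbounded size, and that every generic pointed graph lies in a $k$-pseudotriangulation of a larger point set.
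\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $P$ be a set of $n$ points in the plane, no three on a line, and let $k\geq1$ satisfy $n\geq 2k+1$. An \emph{edge} is a segment joining two points of $P$, and a \emph{graph} on $P$ is a set of edges. A graph is \emph{pointed} if the edges at each point leave it into a common open half-plane.

Two classical families of graphs are defined by small forbidden configurations.
\begin{itemize}
\item The \emph{pointed pseudotriangulations} of $P$ are the maximal pointed graphs without crossings. Each has $2n-3$ edges, see the survey~\cite{RSS}. The minimal obstructions are two crossing edges and three non-pointed edges at a point.
\item For $P$ in convex position, the \emph{$k$-triangulations} are the maximal graphs without $k+1$ pairwise crossing edges. Each has $k(2n-2k-1)$ edges, see~\cite{CP,Nak,DKM,PSa}.
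\end{itemize}

V.~Pilaud and M.~Pocchiola showed in~\cite{PP} that the two families have a common description in the dual pseudoline arrangement. They used it to define \emph{$k$-pseudotriangulations} for arbitrary $P$ and $k$. These again have $k(2n-2k-1)$ edges and are connected by flips. The definition, recalled in Section~\ref{sec:results}, does not say what such a graph looks like in the plane. Necessary conditions are given in~\cite{PP}, together with a $2$-pseudotriangulation having three pairwise crossing edges. Finding a characterization in the primal plane is one of the open questions at the end of that paper.

In the present paper we answer this question.
\begin{enumerate}
\item We attach to a set $F$ of edges its \emph{excess}, which is its size minus its total winding around the points of $P$. Theorem~\ref{thm:main} states that a graph lies in a $k$-pseudotriangulation if and only if none of its subsets has excess greater than $k$. The same holds for all simple pseudoline arrangements.
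\item Theorem~\ref{thm:trees} shows that, for $k\geq2$, it is not enough to inspect subgraphs of bounded size. This is in contrast with both classical families.
\item Corollary~\ref{cor:universal} shows that, for $k\geq2$, points that are not endpoints of the edges under consideration cannot be ignored. In particular, $k$-pseudotriangulations can contain arbitrarily large complete graphs.
\end{enumerate}

We add two remarks on the origin of the tools.

\begin{remark}
The $k$-pseudotriangulations of $P$ are the facets of a subword complex in the sense of A.~Knutson and E.~Miller~\cite{KM04}, see~\cite{PP} and, for convex position, C.~Stump~\cite{St}. The underlying word is the allowable sequence of J.~E.~Goodman and R.~Pollack~\cite{GP}. The sets of points below a rotating line that we use are the type~$A$ form of the weights attached to positions in a word in~\cite{PSt}. For classical pipe dreams, the minimal non-faces are the antidiagonals of~\cite{KM05}. Our obstructions play that role for an arbitrary reduced word of the longest permutation.
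\end{remark}

\begin{remark}
It is known that the Demazure product of permutations is a min-plus product of rank functions, see A.~Tiskin~\cite{Ti} and N.~Pflueger~\cite{Pf}. Lemma~\ref{lem:step} is the one-letter case of this fact. We use it to prove Proposition~\ref{prop:formula}, which expresses the Demazure product of a subword of a reduced word in terms of the \emph{deleted} letters alone.
\end{remark}

The following small configuration will serve as a running example.

\begin{example}\label{ex:intro}
Label the points $(0,0)$, $(2,1)$, $(3,4)$, $(5,-1)$ by $1,2,3,4$. The point $2$ lies inside the triangle $134$. There are three pointed pseudotriangulations, obtained from the complete graph by omitting one of the edges $12$, $23$, $24$. These three edges form the only minimal obstruction.
\end{example}

\section{Definitions and main results}\label{sec:results}

After a perturbation that keeps the orientation of every triple, we may assume that no line through two points of $P$ is vertical and that no two such lines are parallel. We include this in the term \emph{general position}. Label the points from left to right, so that $P=[n]=\{1,\ldots,n\}$, and set $[0]=\varnothing$. Let $e_1,\ldots,e_N$, with $N=\binom n2$, be the edges in order of increasing slope.

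Sort the points by the value of $y-\theta x$ while $\theta$ runs from $-\infty$ to $+\infty$. The order starts as $1,\ldots,n$ and ends as $n,\ldots,1$. When $\theta$ passes the slope of $e_t$, the endpoints of $e_t$ are exchanged in two adjacent positions $i_t$ and $i_t+1$. Writing $s_i=(i,i+1)$, we obtain a reduced word
\[
\Q=s_{i_1}s_{i_2}\cdots s_{i_N}
\]
for the longest element of $\Sym_n$. We identify its letters with the edges. For a permutation $u$, write $u[b]=\{u(1),\ldots,u(b)\}$. Then
\[
L_t(b)=(s_{i_1}\cdots s_{i_t})[b]
\]
is the set of the $b$ lowest points after $t$ exchanges.

Let $\rho_k\in\Sym_n$ reverse $k+1,\ldots,n-k$ and fix all other numbers. A \emph{$k$-pseudotriangulation} of $P$ is a graph $T$ such that the word $\Q\ssm T$, obtained by deleting the letters of $T$, is a reduced word for $\rho_k$. This is the definition of~\cite{PP} written in terms of words: $T$ consists of the vertices in the $k$ outermost levels on either side of the dual arrangement, together with the contact points of a pseudoline arrangement supported by the remaining levels. Every $k$-pseudotriangulation has
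\begin{equation}\label{eq:size}
\binom n2-\binom{n-2k}2=k(2n-2k-1)
\end{equation}
edges. For $k=1$, and for $P$ in convex position, one recovers the two families of the introduction~\cite{PP}. We call a graph \emph{$k$-admissible} if it is contained in a $k$-pseudotriangulation.

\medskip

We now turn to the primal notions. For an edge $e=pq$ with $p<q$, let $B(e)$ be the set of points of $P$ strictly below the line through $e$, and put
\[
S^-(e)=B(e)\cup\{p\},\qquad S^+(e)=B(e)\cup\{q\}.
\]
If a line turns counterclockwise about the midpoint of $e$, these are the sets of points below it just before and just after it contains $e$. Hence
\begin{equation}\label{eq:SL}
S^-(e_t)=L_{t-1}(i_t),\qquad S^+(e_t)=L_t(i_t).
\end{equation}
For a nonempty set $F$ of edges $f_1,\ldots,f_m$, listed by increasing slope, consider the sequence
\begin{equation}\label{eq:sequence}
S^-(f_1),\ S^+(f_1),\ S^-(f_2),\ S^+(f_2),\ \ldots,\ S^-(f_m),\ S^+(f_m),\ P\ssm S^-(f_1).
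\end{equation}
It records one side of a line that makes a half-turn and passes through the edges of $F$ on its way. The first and last sets are complementary. Each point $r\in P$ therefore enters or leaves an odd number of times, say $2w_F(r)+1$ times. We call $w_F(r)\geq0$ the \emph{winding} of $F$ around $r$. Note that $w_F(r)\geq1$ as soon as $r$ changes side twice. The \emph{excess} of $F$ is
\[
\ex(F)=|F|-\sum_{r\in P}w_F(r),
\]
and we set $\ex(\varnothing)=0$.

\begin{example}
In Example~\ref{ex:intro} we have the following data, with sets written as strings.
\[
\begin{array}{c|cccccc}
e&34&24&14&12&13&23\\\hline
\text{letter}&s_3&s_2&s_1&s_2&s_3&s_2\\
S^-(e)&123&12&1&14&124&24\\
S^+(e)&124&14&4&24&234&34
\end{array}
\]
Since $\rho_1=s_2$, a $1$-pseudotriangulation omits one of $24$, $12$, $23$, as expected. For the set $F$ of these three edges, the sequence~\eqref{eq:sequence} is $12,14,14,24,24,34,34$. The point $2$ changes side three times and every other point once. Thus $\ex(F)=3-1=2$.
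\end{example}

\begin{example}
Crossings and non-pointedness are both measured by the excess.
\begin{enumerate}
\item Suppose that $m$ edges cross in a common point. A line turning about this point sweeps each point of $P$ once, so the excess is $m$.
\item Suppose that $2j+1$ edges share an endpoint $v$ and, in order of slope, leave $v$ alternately to the right and to the left. The winding is $j$ around $v$ and zero around all other points, so the excess is $j+1$.
\end{enumerate}
\end{example}

Our main result is the following characterization. It is proved in Section~\ref{sec:main}.

\begin{theorem}\label{thm:main}
A graph $E$ on $P$ is $k$-admissible if and only if
\begin{equation}\label{eq:criterion}
|F|\leq k+\sum_{r\in P}w_F(r)\qquad\text{for all nonempty }F\subseteq E.
\end{equation}
\end{theorem}

\begin{corollary}
For a graph $T$ on $P$, the following are equivalent:
\begin{enumerate}
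\item $T$ is a $k$-pseudotriangulation;
\item $T$ is inclusion-maximal among the graphs satisfying~\eqref{eq:criterion};
\item $T$ satisfies~\eqref{eq:criterion} and has $k(2n-2k-1)$ edges.
\end{enumerate}
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:main} with~\eqref{eq:size}.
\end{proof}

\begin{remark}
Every reduced word for the longest element of $\Sym_n$ defines sets $S^\pm(e)$ by~\eqref{eq:SL}, with the order of the letters in place of the order of slopes. The proof of Theorem~\ref{thm:main} uses only the word. The theorem therefore holds for all simple pseudoline arrangements, stretchable or not.
\end{remark}

For $k=1$ it suffices to check~\eqref{eq:criterion} on sets of at most three edges, and in convex position on sets of $k+1$ edges. The next theorem, proved in Section~\ref{sec:trees}, shows that there is no such bound in general.

\begin{theorem}\label{thm:trees}
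Let $k\geq2$ and $n\geq2k+2$. There are a set $P$ of $n$ points in general position and a spanning tree $F$ on $P$ such that $F$ is not $k$-admissible, while every proper subset of $F$ is.

Moreover, every proper subset $F'$ of $F$ has excess at most $k$ with respect to any subset of $P$ that contains the endpoints of $F'$.
\end{theorem}

Admissibility can thus be tested neither on boundedly many edges at a time, nor on subconfigurations with boundedly many points. We next show how strongly it depends on the points that are not endpoints of the graph.

\begin{corollary}\label{cor:universal}
Let $k\geq2$. Let $E$ be a pointed graph on $P$ such that no three of the lines through its edges meet in a point outside $P$. Then $E$ is contained in a $k$-pseudotriangulation of some set $P'\supseteq P$ in general position.
\end{corollary}

\begin{proof}
For any three edges of $E$ whose lines are not concurrent, add $|E|$ new points in the interior of the triangle bounded by these lines. Do this so that the resulting set $P'$ is in general position. By Theorem~\ref{thm:main}, it suffices to show that $\ex(F)\leq2$ with respect to $P'$ for every $F\subseteq E$. We may assume that $m=|F|\geq3$.

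Suppose that three lines of $F$ are not concurrent, and list them by slope. A point inside their triangle is either above the first and third and below the second, or the other way round. It therefore changes side at least twice in~\eqref{eq:sequence}. Hence $\ex(F)\leq m-|E|\leq0$.

Otherwise all lines of $F$ pass through one point $v$. By assumption $v\in P$, so $v$ is an endpoint of every edge of $F$. In passing from $S^-(f)$ to $S^+(f)$, the point $v$ leaves if $f$ goes from $v$ to the right, and enters if $f$ goes to the left. It must change side once more between two consecutive edges that both go right or both go left. Since $F$ is pointed, this is the case for all but at most one of the $m-1$ consecutive pairs. Thus $v$ changes side at least $2m-2$ times. This gives $w_F(v)\geq m-1$ and $\ex(F)\leq1$.
\end{proof}

The number~\eqref{eq:size} equals $2kn-\binom{2k+1}2$, the number of edges of a minimally rigid graph in dimension $2k$. Pointed pseudotriangulations are minimally rigid in the plane~\cite{RSS}. The analogous statement fails for every larger $k$.

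\begin{corollary}
For $k\geq2$, there are $k$-pseudotriangulations containing arbitrarily large complete graphs. In particular, some $k$-pseudotriangulations are not generically rigid in $\mathbb R^{2k}$.
\end{corollary}

\begin{proof}
Apply Corollary~\ref{cor:universal} to the complete graph on a generic set in convex position. If a graph with $n\geq2k+1$ vertices and $2kn-\binom{2k+1}2$ edges is generically rigid in $\mathbb R^{2k}$, then its edges are independent in the rigidity matroid. It then cannot contain $K_{2k+2}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

We first recall two standard facts. For $u\in\Sym_n$, set $u\star s_i=us_i$ if $u(i)<u(i+1)$, and $u\star s_i=u$ otherwise. The \emph{Demazure product} of a word is obtained by applying its letters in this way to the identity, from left to right. For $0\leq a,b\leq n$, put
\[
d_u(a,b)=\big|[a]\sd u[b]\big|=a+b-2\,\big|[a]\cap u[b]\big|,
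\]
where $\sd$ denotes the symmetric difference.

\begin{lemma}[{\cite[Lemma~3.4]{KM04}, \cite[Theorem~2.1.5]{BB}}]\label{lem:known}
Let $u$ be the Demazure product of a word, and let $\rho\in\Sym_n$.
\begin{enumerate}
\item The word contains a reduced word for $\rho$ as a subword if and only if $u\geq\rho$ in Bruhat order.
\item We have $u\geq\rho$ if and only if $d_u(a,b)\geq d_\rho(a,b)$ for all $a,b$.\qed
\end{enumerate}
\end{lemma}

Directly from the definition,
\begin{equation}\label{eq:steps}
d_u(a,b)-d_u(a,b-1)=
\begin{cases}
-1&\text{if }u(b)\leq a,\\
+1&\text{if }u(b)>a.
\end{cases}
\end{equation}
For $\rho=\rho_k$, only few of the inequalities in Lemma~\ref{lem:known} matter.

\begin{lemma}\label{lem:antidiagonal}
We have $u\geq\rho_k$ if and only if $d_u(a,n-a)\geq n-2k$ for all $0\leq a\leq n$.
\end{lemma}

\begin{proof}
One computes
\[
d_{\rho_k}(a,b)=
\begin{cases}
n-2k-|a+b-n|&\text{if }k\leq a,b\leq n-k,\\
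|a-b|&\text{otherwise.}
\end{cases}
\]
In particular $d_{\rho_k}(a,n-a)\geq n-2k$ for all $a$, so the condition is necessary.

Conversely, $d_u(a,b)\geq|a-b|$ holds for every $u$, and~\eqref{eq:steps} gives
\[
d_u(a,b)\geq d_u(a,n-a)-|a+b-n|.
\]
The condition therefore implies $d_u\geq d_{\rho_k}$ everywhere.
\end{proof}

\begin{lemma}\label{lem:step}
Let $v=u\star s_i$. Then $d_v(a,b)=d_u(a,b)$ for $b\neq i$, and
\[
d_v(a,i)=1+\min\{d_u(a,i-1),\,d_u(a,i+1)\}.
\]
\end{lemma}

\begin{proof}
For $b\neq i$ we have $v[b]=u[b]$. Since $v(i)>v(i+1)$, the steps~\eqref{eq:steps} of $d_v(a,\cdot)$ at $b=i$ and $b=i+1$ cannot be $-1$ followed by $+1$. In each of the three remaining cases, $d_v(a,i)$ exceeds the smaller of its two neighbouring values by one.
\end{proof}

For $X,Y\subseteq P$ and a set $F$ of edges $f_1,\ldots,f_m$, listed by increasing slope, define the \emph{cost}
\[
c(X,F,Y)=\big|X\sd S^-(f_1)\big|+\sum_{j=1}^{m-1}\big|S^+(f_j)\sd S^-(f_{j+1})\big|+\big|S^+(f_m)\sd Y\big|,
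\]
and set $c(X,\varnothing,Y)=|X\sd Y|$. It counts the changes of side needed to get from $X$ to $Y$ through the edges of $F$, where each step from $S^-(f_j)$ to $S^+(f_j)$ is free.

Fix a graph $E$. Let $E_t=E\cap\{e_1,\ldots,e_t\}$, and let $u_t$ be the Demazure product of those of the first $t$ letters of $\Q$ that are not in $E$. The following formula is the main step of the proof.

\begin{proposition}\label{prop:formula}
For all $0\leq t\leq N$ and $0\leq a,b\leq n$,
\[
d_{u_t}(a,b)=\min_{F\subseteq E_t}c\big([a],F,L_t(b)\big).
\]
\end{proposition}

\begin{proof}
Fix $a$ and use induction on $t$. For $t=0$ both sides equal $|a-b|$.

Let $t\geq1$. Write $i=i_t$, $e_t=pq$ with $p<q$, and $B=L_{t-1}(i-1)$. Then
\[
L_{t-1}(i)=B\cup\{p\},\qquad L_t(i)=B\cup\{q\},\qquad L_{t-1}(i+1)=B\cup\{p,q\},
\]
and $L_t(b)=L_{t-1}(b)$ for $b\neq i$. Put
\[
D(b)=d_{u_{t-1}}(a,b),\qquad M(b)=\min_{F\subseteq E_{t-1}}c\big([a],F,L_t(b)\big).
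\]
By induction, $M(b)=D(b)$ for $b\neq i$. We claim that
\begin{equation}\label{eq:claim}
M(i)=1+\min\{D(i-1),\,D(i+1)\}.
\end{equation}

Let $F\subseteq E_{t-1}$. The only term of $c([a],F,Y)$ that depends on $Y$ is $|Z\sd Y|$, where $Z=[a]$ if $F$ is empty, and $Z=S^+(f)$ for the last edge $f$ of $F$ otherwise. In both cases $Z=L_{t'}(b')$ for some $t'<t$ and some $b'$. Since $\Q$ is reduced, $p$ precedes $q$ at all times before $t$. Hence $q\in Z$ implies $p\in Z$.

If $q\notin Z$, then $|Z\sd(B\cup\{q\})|=1+|Z\sd B|$. If $q\in Z$, then also $p\in Z$, and $|Z\sd(B\cup\{q\})|=1+|Z\sd(B\cup\{p,q\})|$. By the triangle inequality, both right-hand sides are upper bounds for $|Z\sd(B\cup\{q\})|$ in either case. Therefore
\[
c\big([a],F,L_t(i)\big)=1+\min\Big\{c\big([a],F,L_{t-1}(i-1)\big),\ c\big([a],F,L_{t-1}(i+1)\big)\Big\}.
\]
Taking the minimum over $F$ and using the induction hypothesis proves~\eqref{eq:claim}.

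Suppose first that $e_t\notin E$. Then $E_t=E_{t-1}$ and $u_t=u_{t-1}\star s_i$. Lemma~\ref{lem:step} and~\eqref{eq:claim} give $d_{u_t}(a,b)=M(b)$ for all $b$, as required.

Suppose now that $e_t\in E$, so that $u_t=u_{t-1}$. By~\eqref{eq:SL}, every $F\subseteq E_{t-1}$ satisfies
\[
c\big([a],F\cup\{e_t\},L_t(b)\big)=c\big([a],F,L_{t-1}(i)\big)+|b-i|.
\]
The minimum over all subsets of $E_t$ is therefore
\[
\min\{M(b),\ D(i)+|b-i|\}.
\]
For $b\neq i$ this equals $D(b)$, because $M(b)=D(b)\leq D(i)+|b-i|$ by~\eqref{eq:steps}. For $b=i$ it equals $D(i)$, because $M(i)\geq D(i)$ by~\eqref{eq:claim} and~\eqref{eq:steps}. This completes the induction.
\end{proof}

It remains to eliminate the auxiliary set $[a]$.

\begin{lemma}\label{lem:closing}
Every set $F$ of edges satisfies
\[
\min_{0\leq a\leq n}c\big([a],F,P\ssm[a]\big)=n-2\ex(F).
\]
\end{lemma}

\begin{proof}
For $F=\varnothing$ both sides equal $n$. Let $F=\{f_1,\ldots,f_m\}$ be nonempty, and put
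\[
X=P\ssm S^+(f_m),\qquad Y=S^-(f_1),\qquad \sigma=\sum_{j=1}^{m-1}\big|S^+(f_j)\sd S^-(f_{j+1})\big|.
\]
Counting all changes of side along~\eqref{eq:sequence} in two ways gives
\[
2m+\sigma+|X\sd Y|=n+2\sum_{r\in P}w_F(r),
\]
that is, $\sigma+|X\sd Y|=n-2\ex(F)$. On the other hand,
\[
c\big([a],F,P\ssm[a]\big)=\sigma+\big|X\sd[a]\big|+\big|[a]\sd Y\big|\ \geq\ \sigma+|X\sd Y|,
\]
with equality if $X\cap Y\subseteq[a]\subseteq X\cup Y$.

We show that such an $a$ exists. If $X\cap Y$ is empty, take $a=0$. Otherwise take $a=\max(X\cap Y)$, and suppose that some $r<a$ lies in neither $X$ nor $Y$. Since $a\in S^-(f_1)$ and $r\notin S^-(f_1)$, the points $r$ and $a$ have been exchanged before $f_1$. Since $r\in S^+(f_m)$ and $a\notin S^+(f_m)$, they are back in their original order after $f_m$. This is impossible, as every pair is exchanged exactly once.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
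The graph $E$ is $k$-admissible if and only if $\Q\ssm E$ contains a reduced word for $\rho_k$. By Lemmas~\ref{lem:known} and~\ref{lem:antidiagonal}, this means that
\[
\min_a d_{u_N}(a,n-a)\geq n-2k.
\]
Since $L_N(n-a)=P\ssm[a]$, Proposition~\ref{prop:formula} and Lemma~\ref{lem:closing} give
\[
\min_a d_{u_N}(a,n-a)=\min_{F\subseteq E}\ \min_a\ c\big([a],F,P\ssm[a]\big)=n-2\max_{F\subseteq E}\ex(F).
\]
Thus $E$ is $k$-admissible if and only if $\ex(F)\leq k$ for all $F\subseteq E$.
\end{proof}

\section{Proof of Theorem~\ref{thm:trees}}\label{sec:trees}

The tree consists of a long convex path and $k$ pairwise crossing edges attached to it. The path cannot be shortened because one of these edges is attached next to each of its two ends.

\subsection{The configuration}

Put $m=n-k-1$, so that $m\geq k+1$. Since $k\geq2$, we can choose integers
\[
1=j_1<j_2<\cdots<j_k=m-1.
\]
Let $a_h=(h,h^2)$ for $0\leq h\leq m$. Fix a large number $H$. For $1\leq\ell\leq k$, let $o_\ell$ be the point with first coordinate $-2$ on the line through $(-1,-H)$ and $a_{j_\ell}$. Set $O=\{o_1,\ldots,o_k\}$ and $P=\{a_0,\ldots,a_m\}\cup O$. Let $F$ consist of the edges
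\[
g_h=a_{h-1}a_h\quad(1\leq h\leq m),\qquad f_\ell=o_\ell a_{j_\ell}\quad(1\leq\ell\leq k).
\]
This is a spanning tree on $P$.

\begin{lemma}\label{lem:sides}
For large $H$, the order of the edges of $F$ by increasing slope is $g_1,\ldots,g_m,f_k,\ldots,f_1$. Moreover,
\begin{align*}
S^-(g_h)&=O\cup\{a_{h-1}\},& S^-(f_\ell)&=\{a_h: h>j_\ell\}\cup\{o_1,\ldots,o_\ell\},\\
S^+(g_h)&=O\cup\{a_h\},& S^+(f_\ell)&=\{a_h: h\geq j_\ell\}\cup\{o_1,\ldots,o_{\ell-1}\}.
\end{align*}
\end{lemma}

\begin{proof}
The edge $g_h$ has slope $2h-1$, and $f_\ell$ has slope $\lambda_\ell=(j_\ell^2+H)/(j_\ell+1)$. For large $H$ we have $\lambda_1>\cdots>\lambda_k>2m$, which gives the order.

The points of the parabola other than the endpoints of $g_h$ lie strictly above its line. The points $o_\ell=(-2,-H-\lambda_\ell)$ lie strictly below it for large $H$. This gives $S^\pm(g_h)$.

Every segment $a_ha_{h'}$ has slope less than $2m$. Thus $a_h$ is strictly below the line of $f_\ell$ for $h>j_\ell$, and strictly above it for $h<j_\ell$. Finally, $o_{\ell'}$ is strictly below this line for $\ell'<\ell$, and strictly above it for $\ell'>\ell$. This gives $S^\pm(f_\ell)$.
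\end{proof}

All inequalities in this proof are strict. We may therefore perturb $P$ into general position without affecting the lemma.

\subsection{The excess of the tree and of its subsets}

\begin{proof}[Proof of Theorem~\ref{thm:trees}]
We read off the sequence~\eqref{eq:sequence} for $F$ from Lemma~\ref{lem:sides}. Its last set is $P\ssm S^-(g_1)=\{a_1,\ldots,a_m\}=S^+(f_1)$. The points $a_0$, $a_m$ and $o_1,\ldots,o_k$ change side once. For $1\leq h\leq m-1$, the point $a_h$ enters at $g_h$, leaves at $g_{h+1}$, and later enters once more. Hence
\[
\ex(F)=(m+k)-(m-1)=k+1,
\]
and $F$ is not $k$-admissible by Theorem~\ref{thm:main}.

Now let $F'\subseteq F$ have excess at least $k+1$ with respect to some subset of $P$ containing its endpoints. We show that $F'=F$. Together with Theorem~\ref{thm:main}, this proves both remaining assertions.

Let $F'$ contain $m'$ of the edges $g_h$ and $k'$ of the edges $f_\ell$. Since $|F'|\geq k+1$, we have $m'\geq1$. The edges $g_h$ in $F'$ form $r\geq1$ vertex-disjoint paths, which cover $m'+r$ points. Let $a_s$ be the leftmost and $a_t$ the rightmost of these points.

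Each covered point other than $a_s$ and $a_t$ is absent from the first set $S^-(g_{s+1})=O\cup\{a_s\}$ of the sequence of $F'$. It is also absent from $S^+(g_t)=O\cup\{a_t\}$, and it is present in some set between these two. It therefore has winding at least one. It follows that
\begin{align*}
k+1\leq\ex(F')&\leq m'+k'-(m'+r-2)-w_{F'}(a_s)-w_{F'}(a_t)\\
&=k'+2-r-w_{F'}(a_s)-w_{F'}(a_t).
\end{align*}
As $k'\leq k$ and $r\geq1$, this forces $k'=k$, $r=1$ and $w_{F'}(a_s)=w_{F'}(a_t)=0$. In particular, $f_1$ and $f_k$ belong to $F'$.

If $s\geq1=j_1$, then $a_s$ lies in $S^-(g_{s+1})$, not in $S^+(g_t)$, and again in $S^+(f_1)$. This contradicts $w_{F'}(a_s)=0$. If $t\leq m-1=j_k$, then $a_t$ lies in $S^+(g_t)$, but neither in $S^-(g_{s+1})$ nor in $S^-(f_k)$. This contradicts $w_{F'}(a_t)=0$. So the single path in $F'$ runs from $a_0$ to $a_m$, and $F'=F$.
\end{proof}

\end{document}
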